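\documentclass[a4paper,leqno,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{ta}{Theorem A}
\newtheorem*{tb}{Theorem B}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Pencils, eigenvectors and Fermat cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of De Poi and Zucconi that
trigonal curves and plane quintics are exactly the canonical curves whose
apolar cubic is a Fermat cubic. It uses neither the Enriques--Petri Theorem
nor surfaces of minimal degree. We also give a short proof of their bound
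for tetragonal curves, and lower it by one in even genus.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a canonical divisor on a smooth complex projective curve $C$ of
genus $g\ge3$, assumed throughout to be non-hyperelliptic. If
$\eta_1,\eta_2\in H^0(K)$ have no common zero, the quotient of the canonical
ring of $C$ by $(\eta_1,\eta_2)$ is Artinian Gorenstein, with Hilbert
function $1,g-2,g-2,1$. Macaulay's correspondence attaches to it a cubic form
$F_{\eta_1,\eta_2}$ in $g-2$ variables, unique up to a scalar.

Iliev and Ranestad \cite{IR} studied the presentations of this form as a sum
of cubes for general $C$. De Poi and Zucconi \cite{DZ} found the curves for
which the presentation is as short as possible:

\begin{ta}
The form $F_{\eta_1,\eta_2}$ is a Fermat cubic for general $\eta_1,\eta_2$
precisely when $C$ is trigonal or isomorphic to a smooth plane quintic.
\end{ta}

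The proof in \cite{DZ}, and the one given in arbitrary characteristic by
Ballico, Casnati and Notari \cite[Theorem 1.7]{BCN}, derive both implications
from the Enriques--Petri Theorem on the generators of the canonical ideal.
The former also uses that surfaces of minimal degree are arithmetically
Cohen--Macaulay, and the latter that Betti numbers are preserved under
Artinian reduction.

None of this is needed. On a trigonal curve, multiplication by the function
of degree three induces a linear operator, and a one-line identity shows that
its eigenvectors diagonalise the cubic. On a plane quintic a diagonalising
basis can be written down. Conversely, one summand of a Fermat cubic gives a
rank two bundle with $g$ independent sections, and any section with two zeros
gives a divisor of Clifford index at most one. Beyond the definition of
$F_{\eta_1,\eta_2}$, the tools are Riemann--Roch, Serre duality, Bertini's
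Theorem, and the textbook fact that $C$ is trigonal if $g\le4$
\cite[IV.5.5.2]{H}.

Several ideas are borrowed. Splitting a form by means of an operator goes
back at least to Harrison \cite{Ha}. Extracting special divisors from rank
two extensions is a method of Green and Lazarsfeld \cite{GL}. The arguments
closest to our converse are those of Reider \cite[Theorem 2.1]{Re} and of
Colombo, Frediani and Pirola \cite[Theorem 5.1]{CFP} on infinitesimal
deformations of low rank. They find the divisor through a filtration and
through the Segre--Nagata Theorem, respectively; here $\eta_1$ and $\eta_2$
make the bundle globally generated, and a dimension count suffices. Finally,
Lemma~\ref{lem:cliff} is a classical statement, which we prove by the device
used for Clifford's Theorem in \cite[IV.5.4]{H}.

The second result of \cite{DZ} is the bound $\lceil\frac{3g-7}{2}\rceil$ for
the number of cubes when $C$ is tetragonal. We obtain it in a slightly
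stronger form:

\begin{tb}
Suppose that $C$ carries a $g^1_4$. Then, for general $\eta_1,\eta_2$, the
form $F_{\eta_1,\eta_2}$ is a sum of at most
$\lfloor\frac{3g-7}{2}\rfloor$ cubes of linear forms.
\end{tb}

As in \cite{DZ}, the cubes come from a conic bundle containing $C$. We find
this surface by counting sections, without Schreyer's structure theorem
\cite{Sch}, and we do not need it to be smooth or rational.

Theorem~A is proved in Sections~\ref{sec:apo} and \ref{sec:tri}, and
Theorem~B in Section~\ref{sec:tetra}.

\section{Apolarity and the cubic of a curve}\label{sec:apo}

\subsection{The apolar cubic}
Put $V:=H^0(K)$ and $U:=\gen{\eta_1,\eta_2}$. The cubic
$F:=F_{\eta_1,\eta_2}$ is a polynomial function on $V/U$, which we also view
as a function on $V$. Let $\Sym(V/U)$ act on such functions by
differentiation, and let $F^\perp$ be the annihilator of $F$. By definition
of $F$,
\begin{equation*}
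A:=\frac{\bigoplus_{i\ge0}H^0(iK)}{(\eta_1,\eta_2)}
=\frac{\Sym(V/U)}{F^\perp}.
\end{equation*}
Composing $H^0(3K)\to A_3$ with $P\mapsto\frac16P(F)$, we get a linear form
$\tau$ on $H^0(3K)$ such that
\begin{equation}\label{eq:tau}
F(\omega)=\tau(\omega^3)\quad\text{for all }\omega\in V,
\qquad\qquad \tau\bigl(U\cdot H^0(2K)\bigr)=0.
\end{equation}

\subsection{Fermat cubics}
The form $F$ is a \emph{Fermat cubic} if $F=x_1^3+\dotsb+x_{g-2}^3$ in
suitable coordinates on $V/U$. Since $A_1=V/U$, no non-zero vector of $V/U$
annihilates $F$, so $F$ cannot be written in fewer than $g-2$ variables.
Hence $F$ is a Fermat cubic as soon as it is a linear combination of $g-2$
cubes.

\begin{lem}\label{lem:diag}
Let $e_1,\dotsc,e_{g-2}\in V$ be a basis modulo $U$. If $e_ie_j\in U\cdot V$
whenever $i\ne j$, then $F$ is a Fermat cubic.
\end{lem}

\begin{proof}
By \eqref{eq:tau}, $\tau(e_ie_je_k)=0$ unless $i=j=k$. Thus
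$F(\sum x_ie_i)=\sum\tau(e_i^3)x_i^3$.
\end{proof}

\section{Trigonal curves and plane quintics}\label{sec:tri}

We shall recognise these curves by the following criterion.

\begin{lem}\label{lem:cliff}
If some divisor $D$ on $C$ satisfies
\begin{equation}\label{eq:cliff}
h^0(D)+h^0(K-D)\ge g,\qquad \deg D\ge2,\qquad \deg(K-D)\ge2,
\end{equation}
then $C$ is trigonal or isomorphic to a smooth plane quintic.
\end{lem}

\begin{proof}
Take such a $D$ of least degree $d$. By Riemann--Roch, the first inequality
reads $2h^0(D)\ge d+1$. So $h^0(D)\ge2$ and, by symmetry, $h^0(K-D)\ge2$.
Fix $D'\in\abs{K-D}$ and points $p,q$ with $p+q\le D'$.

Suppose that $h^0(D)\ge4$. Then infinitely many members of $\abs D$ contain
$p+q$, so we may assume that $D\ge p+q$ and $D\not\le D'$. The divisor
$G:=\min(D,D')$ has $2\le\deg G<d$. As spaces of rational functions, $H^0(D)$
and $H^0(D')$ meet in $H^0(G)$ and lie in $H^0(D+D'-G)$. Therefore
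\begin{equation*}
h^0(G)+h^0(K-G)\ge h^0(D)+h^0(D')\ge g,
\end{equation*}
against the minimality of $d$.

Thus either $h^0(D)=2$ and $d\le3$, or $h^0(D)=3$ and $d\le5$. If $C$ is not
trigonal, no divisor of degree at most three moves. This forces $h^0(D)=3$,
$d=5$ and $h^0(D-r-s)=1$ for all $r,s\in C$, so $\abs D$ embeds $C$ as a
plane quintic.
\end{proof}

We can now prove Theorem~A.

\begin{thm}\label{thm:A}
If $C$ is trigonal or isomorphic to a smooth plane quintic, then $F$ is a
Fermat cubic for general $\eta_1,\eta_2$. Conversely, if $F$ is a Fermat
cubic for one pair $\eta_1,\eta_2$ without common zeros, then $C$ is of one
of these two kinds.
\end{thm}

\begin{proof}
\emph{Trigonal curves.}
Let $f$ be a rational function of degree three, and let $W\subset V$ be the
space of $1$-forms vanishing on its polar divisor. Then $fW\subset V$, and
$\dim W=g-2$ by Riemann--Roch. For general $\eta_1,\eta_2$ we have
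$V=U\oplus W$. Let $M\colon W\to W$ be multiplication by $f$ followed by
projection along $U$.

The eigenvalues of $M$ are distinct for general $\eta_1,\eta_2$. Indeed, if
$w_1,\dotsc,w_{g-2}$ is a basis of $W$, the characteristic polynomial of $M$
is, up to a non-zero constant,
\begin{equation*}
\Delta(t):=\det\bigl(\eta_1,\eta_2,(f-t)w_1,\dotsc,(f-t)w_{g-2}\bigr).
\end{equation*}
The subspaces $(f-t)W$ have codimension two in $V$ and depend on one
parameter, so a general $\eta_1$ lies in none of them. As $\eta_2$ varies in
$V$, the polynomials $\Delta$ then form a linear system without base points
on the affine line. By Bertini's Theorem, the general one has simple roots.

Let $e_1,\dotsc,e_{g-2}$ be a basis of eigenvectors of $M$, with eigenvalues
$\lambda_i$. This means that $u_i:=(f-\lambda_i)e_i$ belongs to $U$. Hence
\begin{equation*}
(\lambda_j-\lambda_i)\,e_ie_j=u_ie_j-u_je_i\in U\cdot V,
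\end{equation*}
and Lemma~\ref{lem:diag} applies.

\smallskip
\emph{Plane quintics.}
By adjunction, $V$ is the space of quadratic forms in $x,y,z$. Two general
conics meet in four points, no three collinear, which we may take to be
$(\pm1:\pm1:1)$. Then $U=\gen{x^2-z^2,\,y^2-z^2}$. The four forms
$(x\pm z)(y\pm z)$ span $\gen{xy,xz,yz,z^2}$, so they are a basis modulo $U$.
The product of two distinct ones is divisible by $x^2-z^2$ or by $y^2-z^2$,
and Lemma~\ref{lem:diag} applies again.

\smallskip
\emph{The converse.}
We may assume $g\ge5$, since otherwise $C$ is trigonal. Let $F=\sum x_i^3$,
and let $e\in V$ have coordinates $(1,0,\dotsc,0)$ modulo $U$. Define
$\xi\in H^0(2K)^*$ by $\xi(\sigma):=\tau(e\sigma)$. Polarising
\eqref{eq:tau} gives
\begin{equation*}
\xi(\omega\omega')=x_1(\omega)\,x_1(\omega')
\qquad\text{for all }\omega,\omega'\in V.
\end{equation*}
By Serre duality $H^0(2K)^*=\Ext^1(\OO_C(K),\OO_C)$, so $\xi$ defines an
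extension
\begin{equation}\label{eq:ext}
0\to\OO_C\to E\to\OO_C(K)\to0.
\end{equation}
Its coboundary $V\to H^1(\OO_C)=V^*$ is cup product with $\xi$, that is,
$\omega\mapsto x_1(\omega)x_1$. This map has rank one, so \eqref{eq:ext} does
not split and $h^0(E)=g$. Its kernel contains $\eta_1$ and $\eta_2$, which
therefore lift to $E$. As they have no common zero, $E$ is globally
generated.

Since $h^0(E)>4$, some non-zero section of $E$ vanishes at two distinct
points. Its divisor of zeros $D$ has degree at least two, and there is an
exact sequence
\begin{equation*}
0\to\OO_C(D)\to E\to\OO_C(K-D)\to0.
\end{equation*}
It shows that $h^0(D)+h^0(K-D)\ge g$ and that $\OO_C(K-D)$ is globally
generated. The latter bundle is not trivial: otherwise
$\OO_C(D)\cong\OO_C(K)$, having no non-zero map to $\OO_C$, would map
isomorphically onto the quotient in \eqref{eq:ext} and split that sequence.
Hence $\deg(K-D)\ge2$, and Lemma~\ref{lem:cliff} concludes the proof.
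\end{proof}

\section{Tetragonal curves}\label{sec:tetra}

\subsection{The scroll}\label{ssec:scroll}
Suppose that $C$ has a $g^1_4$ and is not trigonal. Then $g\ge5$, and the
pencil is a complete linear system $\abs D=\{D_t\}_{t\in\p^1}$ without base
points. The subspaces $H^0(K-D_t)\subset V$ have dimension $g-3$, and they
are the fibres of the subbundle in
\begin{equation*}
0\to H^0(K-D)\otimes\OO_{\p^1}(-1)\to V\otimes\OO_{\p^1}\to\EE\to0.
\end{equation*}
The quotient $\EE$ has rank $3$ and degree $g-3$, and $H^1(\EE)=0$. Let
$X:=\p(\EE)\subset\p^1\times\p^{g-1}$; its fibre over $t$ is the plane
spanned by $D_t$ in the canonical space. The pencil and the canonical map
embed $C$ in $X$. If $H$ is the hyperplane class on $X$ and $R$ is the class
of a fibre, then $V$ generates $\OO_X(H)$, and
\begin{equation*}
H|_C=K,\qquad R|_C=D,\qquad H^3=g-3,\qquad H^2R=1.
\end{equation*}

\subsection{Proof of Theorem B}
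The next lemma adapts the Koszul argument of \cite[\S4.2]{DZ}, given there
for smooth rational surfaces.

\begin{lem}\label{lem:surf}
If $C$ lies on a reduced surface $Y\in\abs{2H-bR}$, then for general
$\eta_1,\eta_2$ the form $F$ is a sum of at most $2g-6-b$ cubes.
\end{lem}

\begin{proof}
The bundle $\OO_X(H-Y)$ restricts to $\OO_{\p^2}(-1)$ on the fibres, so it
has no cohomology. Thus $H^1(\OO_Y(H))=H^1(\OO_X(H))=H^1(\EE)=0$.

By Bertini's Theorem, $\eta_1$ and $\eta_2$ cut $Y$ transversally in a set
$\Gamma$ of $H^2Y=2g-6-b$ smooth points. The Koszul sequence
\begin{equation*}
0\to\OO_Y(H)\to U\otimes\OO_Y(2H)\to\II_{\Gamma/Y}(3H)\to0
\end{equation*}
gives $H^0(\II_{\Gamma/Y}(3H))=U\cdot H^0(\OO_Y(2H))$. By \eqref{eq:tau}, the
linear form $\sigma\mapsto\tau(\sigma|_C)$ on $H^0(\OO_Y(3H))$ therefore
kills the sections vanishing on $\Gamma$. So it is a linear combination of
the evaluations at the points of $\Gamma$, where we fix trivialisations of
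$\OO_Y(H)$. Taking $\sigma=\omega^3$ we get
\begin{equation*}
F(\omega)=\sum_{P\in\Gamma}c_P\,\omega(P)^3,\qquad c_P\in\CC,
\end{equation*}
and each $\omega\mapsto\omega(P)$ is a linear form on $V/U$.
\end{proof}

\begin{thm}\label{thm:B}
If $C$ carries a $g^1_4$ and $\eta_1,\eta_2$ are general, then $F$ is a sum
of at most $\lfloor\frac{3g-7}{2}\rfloor$ cubes.
\end{thm}

\begin{proof}
If $C$ is trigonal, $g-2\le\lfloor\frac{3g-7}{2}\rfloor$ cubes suffice by
Theorem~\ref{thm:A}. Otherwise we are in the setting of
Subsection~\ref{ssec:scroll}. Put $m:=\lfloor g/2\rfloor-2$. The bundle
$\Sym^2\EE$ has rank $6$ and degree $4(g-3)$, and $\deg(2K-mD)>2g-2$.
Riemann--Roch on $\p^1$ and on $C$ gives
\begin{equation*}
h^0(X,2H-mR)\ge4g-6-6m>3g-3-4m=h^0(C,2K-mD).
\end{equation*}
So some member of $\abs{2H-mR}$ contains $C$. Removing from it any fibres of
$X$, we are left with a divisor $Y\in\abs{2H-bR}$ containing $C$, with
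$b\ge m$.

If $Y$ were not reduced, it would meet the general fibre in a double line.
This line would contain the four points of $D_t$, whereas they span the
fibre. Hence Lemma~\ref{lem:surf} applies, and
\begin{equation*}
2g-6-b\le2g-6-m=\left\lfloor\frac{3g-7}{2}\right\rfloor.\qedhere
\end{equation*}
\end{proof}

\begin{rmk}
By \cite[\S6]{Sch}, $C$ is the complete intersection in $X$ of two conic
bundles whose degrees add up to $3g-7$. In \cite{DZ} the one of larger degree
is used, because the other may be irrational. Lemma~\ref{lem:surf} allows us
to use the one of smaller degree. This accounts for the gain in even genus,
and it gives the bound however far apart the two degrees are.
\end{rmk}

\end{document}
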